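\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of matching moment bounds]{A short proof of the matching moment bounds for stochastic PDEs with a positive Green's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Wang found upper and lower moment bounds, of the same order in the time $t$ and in the exponent $p$, for a class of linear stochastic PDEs that includes heat, wave and fractional diffusion equations. Their lower bound rests on a sum over Feynman diagrams. We prove it without diagrams, by applying H\"older's inequality to the solution and the Wick exponential of a single bump function. The argument is the same for white and colored noises and for integer and non-integer $p$. It also gives the order of the moments at small times, where the original statement needs a correction.
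\end{abstract}

\maketitle

\section{Introduction}

Let $\sL$ be a linear differential operator, possibly of fractional order, and let $\dot W$ be a centered Gaussian noise. This paper concerns the moments of the solution of
\begin{equation}\label{e.spde}
\sL u(t,x)=u(t,x)\dot W(t,x),\qquad t>0,\ x\in\RR^d .
\end{equation}
The operator enters only through its Green's function $G_t(x,dy)$, since \eqref{e.spde} is understood in the mild form
\begin{equation}\label{e.mild}
u(t,x)=I_0(t,x)+\int_0^t\!\int_{\RR^d}G_{t-s}(x,y)\,u(s,y)\,W(ds,dy).
\end{equation}
Here $I_0$ is the contribution of the initial data, and the integral is a Skorohod integral.

Intermittency is measured by the growth of $\EE|u(t,x)|^p$ in $t$ and $p$. Upper bounds follow from hypercontractivity. Lower bounds of the same order are harder, and they have been approached in three ways.
\begin{enumerate}[label=(\roman*)]
\item Feynman--Kac formulas give them for the heat equation \cite{HHNT}. For the wave equation, related formulas cover noises that are white in time with bounded spatial covariance \cite{DM}, and the second moment for noises that are fractional in time \cite{BC}.

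\item Hu and Wang \cite{HW} treated all positive Green's functions with a property that they named small ball nondegeneracy. They expand an even moment into Feynman diagrams, select and count a family of these, and estimate the resulting integrals. Chen, Guo and Song \cite{CGS} adapted this method to space-time white noise, which needs a separate argument.

\item For particular equations, exact asymptotics have been found by testing the solution against a Wick exponential. Balan, Chen and Chen \cite{BCC} and Chen and Eisenberg \cite{CE} did this for time-independent noise, using scaling and Laplace transforms. See \cite{GSW} for the Stratonovich setting and further references. Balan, Chen and Wang \cite{BCW} did it for the one-dimensional wave equation with Riesz covariances in time and space, using an asymptotic theorem for the deterministic wave equation with a potential.
\end{enumerate}

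Our objective is a short proof of the general theorem in (ii). We begin with the inequality used in (iii). The works in (iii) then evaluate its right-hand side sharply, with tools tied to the equation at hand. We observe that the right order needs none of these tools. Take the test function to be a bump on a long, thin space-time box, with height proportional to a parameter $A$. Small ball nondegeneracy then bounds the first $n$ chaos terms below by a geometric progression, and we get
\begin{equation}\label{e.intro}
\|u(t,x)\|_p\ \ge\ c_0\,(1+A+\dots+A^n)\,
\exp\Big(-\frac{KA^2n^{\kappa+1}}{(p-1)\,t^{\kappa+1-\gamma}}\Big),
\end{equation}
where $c_0,K,\kappa,\gamma$ come from the hypotheses. The lower bound follows by taking $A=e$ and choosing $n$. The idea of confining the chaos kernels to a small ball and to short time steps is that of \cite{HW}, which builds on \cite{DM}. Here it is applied to one copy of the solution instead of $p$ interacting copies, so there are no pairings to count. The exponent $p$ enters only through the norm of a lognormal variable.

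The paper is arranged as follows. Section~\ref{s.2} fixes the setting. Section~\ref{s.3} states the results and compares their range with that in \cite{HW}. The upper bound is proved in Section~\ref{s.4} and the lower bound in Section~\ref{s.5}. Section~\ref{s.6} contains examples and is not needed for these proofs.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $B_\ep(x)$ for the closed ball of center $x$ and radius $\ep$. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $t,x,p,n,\ep$. We write $a\simeq b$ if $cb\le a\le Cb$.

\section{The noise and the chaos expansion}\label{s.2}

\subsection{Covariance of the noise}
The noise has covariance
\[
\EE[\dot W(t,x)\dot W(s,y)]=\gamma_0(t-s)\Lambda(x-y).
\]
Each of $\gamma_0$ and $\Lambda$ is either the Dirac mass $\delta$ or an even, nonnegative, nonnegative definite, locally integrable function. As in \cite{HW}, we consider (H1) together with one of (H2)--(H4).
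\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item Either $\gamma\in(0,1)$ and $c|t|^{-\gamma}\le\gamma_0(t)\le C|t|^{-\gamma}$, or $\gamma=1$ and $\gamma_0=\delta$.
\item $c|x|^{-\lambda}\le\Lambda(x)\le C|x|^{-\lambda}$, where $\lambda\in(0,d)$.
\item $c\prod_j|x_j|^{-\lambda_j}\le\Lambda(x)\le C\prod_j|x_j|^{-\lambda_j}$, where $\lambda_j\in(0,1)$. We put $\lambda=\sum_j\lambda_j$.
\item $d=1$, $\gamma=1$ and $\Lambda=\delta$. We put $\lambda=1$.
\end{enumerate}
Let $Q$ be the measure $\gamma_0(s)\Lambda(y)\,ds\,dy$ on $\RR^{1+d}$. We use only two consequences of these hypotheses, and both include the Dirac cases. The lower inequalities give
\begin{equation}\label{e.Qlow}
Q\big([-t,t]\times[-\ep,\ep]^d\big)\ge c\,t^{1-\gamma}\ep^{d-\lambda},\qquad t,\ep>0 .
\end{equation}
The upper inequality in (H1) gives
\begin{equation}\label{e.Qup}
\int_{-t}^t\gamma_0(s)\,ds\le C\,t^{1-\gamma},\qquad t>0 .
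\end{equation}

\subsection{Chaos expansion}
Let $\cH$ be the Hilbert space obtained by completing $C_c^\infty(\RR^{1+d})$ for
\begin{equation}\label{e.inner}
\langle\phi,\psi\rangle_\cH=\int_{\RR^{1+d}}\phi(w)\,(Q*\psi)(w)\,dw .
\end{equation}
It contains the bounded Borel functions with compact support. The noise is an isonormal Gaussian process $W$ on $\cH$. We have included negative times for convenience, which does not affect the law of $u$.

Fix $(t,x)$ and put $(s_{n+1},x_{n+1})=(t,x)$. Iterating \eqref{e.mild} produces the kernels
\begin{equation}\label{e.fn}
f_n(d\vec s,d\vec x)=\one_{\{0<s_1<\dots<s_n<t\}}\,I_0(s_1,x_1)\prod_{j=1}^nG_{s_{j+1}-s_j}(x_{j+1},dx_j)\,ds_j .
\end{equation}
As in \cite{HW}, their inner products are computed from the tensor powers of \eqref{e.inner}, whether $G_t(x,\cdot)$ is a function or a measure. Let $\tilde f_n$ be the symmetrization of $f_n$, and let $I_n$ be the multiple Wiener--It\^o integral of order $n\ge1$. Integrals of different orders are orthogonal, and $\EE[I_n(f)I_n(g)]=n!\langle f,g\rangle_{\cH^{\otimes n}}$ for symmetric $f$ and $g$. It is standard (see \cite{HN,HHNT,BS}) that \eqref{e.mild} has a square integrable solution exactly when the series
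\begin{equation}\label{e.chaos}
u(t,x)=\sum_{n\ge0}J_n,\qquad J_0=I_0(t,x),\quad J_n=I_n(\tilde f_n),
\end{equation}
converges in $L^2(\Omega)$ for all $(t,x)$. The solution is then unique and is given by \eqref{e.chaos}.

\section{Conditions on the Green's function and main results}\label{s.3}

\subsection{Conditions on the Green's function}
The following three conditions are those of \cite{HW}.
\begin{enumerate}[label=\textbf{(G\arabic*)}]
\item \emph{Positivity.} Each $G_t(x,\cdot)$ is a nonnegative measure.
\item \emph{Small ball nondegeneracy.} There are $\sfa>-1$, $\sfb>0$ and $c_G>0$, with $\sfb(2\sfa+1)>\lambda$, such that
\[
G_t\big(y,B_\ep(x)\big)\ge c_G\,t^{\sfa}
\qquad\text{for } x\in\RR^d,\ y\in B_\ep(x),\ 0<t\le\ep^{\sfb}\le1 .
\]
\item \emph{Mass property.} There is $\hbar>-1$ such that, for $t>0$ and $x,x'\in\RR^d$,
\[
\iint\Lambda(y-y')\,G_t(x,dy)\,G_t(x',dy')\le C\,t^{\hbar}.
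\]
\end{enumerate}
We say that (G2) holds \emph{at all scales} if the restriction $\ep^\sfb\le1$ can be dropped. This is so for all four families of equations treated in \cite{HW}; see Section~\ref{s.6}.

\subsection{Main results}
Each theorem below specifies a number $\kappa>0$. Given $\kappa$, we put
\begin{equation}\label{e.z}
z=(p-1)\,t^{\kappa+1-\gamma},\qquad
\Psi(z)=\begin{cases}z,&0\le z\le1,\\ z^{1/\kappa},&z\ge1.\end{cases}
\end{equation}
The exponent $p$ is a real number throughout.

\begin{thm}\label{t.up}
Assume the upper inequality in \textup{(H1)}, conditions \textup{(G1)} and \textup{(G3)}, and $|I_0|\le C_0$. Let $\kappa=\hbar+1$. Then \eqref{e.mild} has a unique solution, and
\[
\|u(t,x)\|_p\le C_0\,e^{C\Psi(z)}\qquad\text{for all } t\ge0,\ x\in\RR^d,\ p\ge2 .
\]
\end{thm}

\begin{thm}\label{t.low}
Assume the lower inequalities in \textup{(H1)} and in one of \textup{(H2)--(H4)}, conditions \textup{(G1)} and \textup{(G2)}, and $I_0\ge c_0>0$. Let $u$ solve \eqref{e.mild}, and let $\kappa=2\sfa+1-\lambda/\sfb$. Then there is a constant $p_0\ge2$ such that
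\[
\|u(t,x)\|_p\ge c_0\,e^{c\Psi(z)}\qquad\text{for all } t\ge0,\ x\in\RR^d,\ p\ge p_0 .
\]
One can take $p_0=2$ if $\gamma<1$, and also if \textup{(G2)} holds at all scales.
\end{thm}

Together these give the matching bounds of Hu and Wang.

\begin{thm}\label{t.match}
Assume \textup{(H1)}, one of \textup{(H2)--(H4)}, and \textup{(G1)--(G3)} with $\hbar=2\sfa-\lambda/\sfb$. Assume $0<c_0\le I_0\le C_0$, let $p_0$ be as in Theorem~\ref{t.low}, and put
\[
\Theta=t^{\,1+\frac{\sfb(1-\gamma)}{\sfb(2\sfa+1)-\lambda}}\;p^{\,1+\frac{\sfb}{\sfb(2\sfa+1)-\lambda}} .
\]
There are positive constants $c_1,c_2,C_1,C_2$ such that
\begin{equation}\label{e.all}
c_1^{\,p}\,e^{c_2\Theta}\le\EE|u(t,x)|^p\le C_1^{\,p}\,e^{C_2\Theta},
\qquad t\ge0,\ x\in\RR^d,\ p\ge p_0 .
\end{equation}
For every $t_0>0$ there are also positive constants such that
\begin{equation}\label{e.HW}
c_1\,e^{c_2\Theta}\le\EE|u(t,x)|^p\le C_1\,e^{C_2\Theta},
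\qquad t\ge t_0,\ x\in\RR^d,\ p\ge p_0 .
\end{equation}
\end{thm}

\begin{proof}
The two values of $\kappa$ agree, and $\Theta=t^{1+(1-\gamma)/\kappa}p^{1+1/\kappa}\simeq pz^{1/\kappa}$ for $p\ge2$. Since $|\Psi(z)-z^{1/\kappa}|\le1$, Theorems~\ref{t.up} and \ref{t.low} give \eqref{e.all}. For $t\ge t_0$ we have $\Theta\ge cp^{1+1/\kappa}$. Hence for each $\eta>0$ there is $C_\eta$, depending also on $t_0$, with $p\le\eta\Theta+C_\eta$. Taking $\eta$ small absorbs $c_1^{\,p}$ and $C_1^{\,p}$ and gives \eqref{e.HW}.
\end{proof}

This deduction treats the two sides separately. With $\Theta$ written in terms of $\kappa$, each half of \eqref{e.all} and \eqref{e.HW} therefore holds under the hypotheses of the corresponding theorem alone. These one-sided statements are Theorems 3.4 and 3.6 of \cite{HW}.

\begin{rmk}\label{r.range}
In \cite[Theorem 3.7]{HW}, \eqref{e.HW} is stated for all $t\ge0$ and all positive integers $p$. Our range differs from this in three respects, and in each of them the unrestricted statement is false.
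\begin{enumerate}[label=(\alph*)]
\item \emph{One cannot take $t_0=0$}, even when $I_0\equiv1$. In that case Theorems~\ref{t.up} and \ref{t.low} give $\log\EE|u(t,x)|^p\simeq p\Psi(z)$. Let $p\to\infty$. If $\kappa>1$, as for the wave equation, choose $t$ so that $z=1/p$. The moment stays bounded while $\Theta\to\infty$. If $\kappa<1$, as for the heat equation, choose $z=p^{-\kappa}$. Now $\Theta$ stays bounded while the moment diverges.
\item \emph{One cannot take $p=1$.} The heat equation with space-time white noise and initial value $1$ has a nonnegative solution \cite{M}, so $\EE|u(t,x)|=1$ for all $t$.
\item \emph{One cannot always take $p_0=2$} when $\gamma=1$ and (G2) is assumed only for $\ep\le1$. Section~\ref{s.counter} gives an example.
\end{enumerate}
\end{rmk}

\section{Upper moment bounds}\label{s.4}

The ingredients of this section are known. We treat the time covariance as in \cite{HHNT,BS}, which avoids the Hardy--Littlewood--Sobolev inequality. As in \cite{Le}, we apply Nelson's hypercontractivity theorem \cite[Theorem 1.4.1]{N} to the whole series. It says that if $J_n$ lies in the $n$-th chaos, then
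\begin{equation}\label{e.nelson}
\Big\|\sum_{n\ge0}J_n\Big\|_p^2\le\sum_{n\ge0}(p-1)^n\|J_n\|_2^2,\qquad p\ge2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.up}]
Let $t>0$ and $n\ge1$. Let $F_{\vec s}$ be the spatial section of $n!\tilde f_n$ at $\vec s\in[0,t]^n$. Write $\langle\cdot,\cdot\rangle_\Lambda$ for the inner product with kernel $\prod_j\Lambda(x_j-x_j')$. The norm $\|F_{\vec s}\|_\Lambda$ is symmetric in $\vec s$. For $s_1<\dots<s_n$, only the identity permutation contributes to $F_{\vec s}$. Bound $|I_0|$ by $C_0$ and apply (G3) to the pairs $(x_1,x_1'),\dots,(x_n,x_n')$, in this order. This gives
\[
\|F_{\vec s}\|_\Lambda^2\le C_0^2\,C^n\prod_{j=1}^n r_j^{\kappa-1},\qquad r_j=s_{j+1}-s_j .
\]
By \eqref{e.Qup} and the inequality $2\langle F_{\vec s},F_{\vec s\,'}\rangle_\Lambda\le\|F_{\vec s}\|_\Lambda^2+\|F_{\vec s\,'}\|_\Lambda^2$,
\begin{align*}
\|J_n\|_2^2
&=\frac1{n!}\int_{[0,t]^{2n}}\langle F_{\vec s},F_{\vec s\,'}\rangle_\Lambda\prod_{j=1}^n\gamma_0(s_j-s_j')\,d\vec s\,d\vec s\,'\\
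&\le C_0^2\,(Ct^{1-\gamma})^n\int_{r_j>0,\ \sum r_j\le t}\ \prod_{j=1}^n r_j^{\kappa-1}\,d\vec r .
\end{align*}
For $\beta>0$, insert the factor $e^{\beta}\prod_je^{-\beta r_j/t}\ge1$ and let each $r_j$ range over $(0,\infty)$. The last integral is then at most $e^\beta(\Gamma(\kappa)t^\kappa\beta^{-\kappa})^n$. So, for a constant $L$ independent of $\beta$,
\[
(p-1)^n\|J_n\|_2^2\le C_0^2\,e^{\beta}\,(Lz\beta^{-\kappa})^n .
\]
Choose $\beta^\kappa=2L\max(z,1)$, so that $Lz\beta^{-\kappa}=\frac12\min(z,1)$. The case $p=2$ shows that \eqref{e.chaos} converges. For $p\ge2$, \eqref{e.nelson} gives
\[
\|u(t,x)\|_p^2\le C_0^2\big(1+e^\beta\min(z,1)\big).
\]
The bracket is at most $1+Cz$ if $z\le1$, and at most $2\exp(Cz^{1/\kappa})$ if $z\ge1$. In both cases it is at most $e^{C\Psi(z)}$.
\end{proof}

\section{Lower moment bounds}\label{s.5}

For $h\in\cH$, the Wick exponential of $h$ is
\[
\cE_h=\exp\big(W(h)-\tfrac12\|h\|_\cH^2\big)=1+\sum_{k\ge1}\frac{I_k(h^{\otimes k})}{k!};
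\]
see \cite[Section 1.1]{N}. If $p>1$ and $q=p/(p-1)$, then $\|\cE_h\|_q=\exp\big(\|h\|_\cH^2/(2p-2)\big)$. Compute $\EE[u(t,x)\cE_h]$ by orthogonality and bound it by H\"older's inequality. The result is
\begin{equation}\label{e.holder}
\|u(t,x)\|_p\ge\Big(I_0(t,x)+\sum_{k\ge1}\langle\tilde f_k,h^{\otimes k}\rangle\Big)
\exp\Big(-\frac{\|h\|_\cH^2}{2(p-1)}\Big),
\end{equation}
where, by \eqref{e.inner},
\begin{equation}\label{e.pair}
\langle\tilde f_k,h^{\otimes k}\rangle=\int\prod_{j=1}^k(Q*h)(s_j,x_j)\,f_k(d\vec s,d\vec x).
\end{equation}
This is the inequality used in \cite{BCC,CE,BCW}. We now choose $h$.

\begin{proof}[Proof of Theorem~\ref{t.low}]
The case $t=0$ is trivial, so let $t>0$.

\smallskip\noindent\textbf{Step 1: A bump function.}
We claim that for every $\ep>0$ there is a nonnegative $g\in C_c^\infty(\RR^{1+d})$ with
\begin{equation}\label{e.bump}
Q*g\ge1\ \text{ on }[0,t]\times B_\ep(x),\qquad\|g\|_\cH^2\le C\,t^\gamma\ep^\lambda .
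\end{equation}
By translation we may take $x=0$ in this step. Let $R=[-t,t]\times[-\ep,\ep]^d$, and choose a smooth $\phi$ with $\one_{2R}\le\phi\le\one_{3R}$. Since $R-R=2R$, we have $Q*\phi\ge Q(R)$ on $R$. Since $R/2-R/2=R$,
\[
\|\one_{R/2}\|_\cH^2=\int_{R/2}Q(w-R/2)\,dw\le t\ep^d\,Q(R).
\]
The box $3R$ is covered by $6^{d+1}$ translates of $R/2$. The norm of $\cH$ is translation invariant, and it is monotone on nonnegative functions because $Q\ge0$. The triangle inequality thus gives $\|\phi\|_\cH\le6^{d+1}\|\one_{R/2}\|_\cH$. Put $g=\phi/Q(R)$. Then $\|g\|_\cH^2\le Ct\ep^d/Q(R)$, and \eqref{e.bump} follows from \eqref{e.Qlow}.

\smallskip\noindent\textbf{Step 2: A geometric progression.}
Call an integer $n\ge1$ \emph{admissible} if $n\ge t$. If (G2) holds at all scales, call every $n\ge1$ admissible. Fix an admissible $n$ and a number $A>0$, and put
\[
\tau=\frac tn,\qquad\ep=\tau^{1/\sfb},\qquad M=\frac{(\sfa+1)A}{c_G\,\tau^{\sfa+1}},\qquad h=Mg ,
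\]
with $g$ from Step 1. Admissibility ensures that (G2) applies with this $\ep$.

By (G1), both the integrand and the measure in \eqref{e.pair} are nonnegative for every $k$. For $1\le k\le n$, restrict the integral to the set where
\[
x_j\in B_\ep(x)\quad\text{and}\quad r_j:=s_{j+1}-s_j\in(0,\tau),\qquad j=1,\dots,k .
\]
As $k\tau\le t$, every such choice of the $r_j$ satisfies $0<s_1<\dots<s_k<t$. On this set $Q*h\ge M$ and $I_0\ge c_0$. Integrate $x_1,\dots,x_k$ in this order. Since $x_{j+1}\in B_\ep(x)$, including $x_{k+1}=x$, condition (G2) shows that the integral in $x_j$ is at least $c_Gr_j^\sfa$. Hence
\[
\langle\tilde f_k,h^{\otimes k}\rangle\ge c_0\Big(Mc_G\int_0^\tau r^\sfa\,dr\Big)^k=c_0A^k,\qquad1\le k\le n .
\]
On the other hand, \eqref{e.bump} and the definition of $\kappa$ give
\[
\|h\|_\cH^2\le CA^2\,t^\gamma\,\tau^{-2\sfa-2+\lambda/\sfb}=CA^2\,n^{\kappa+1}\,t^{-(\kappa+1-\gamma)} .
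\]
Inserting these two estimates in \eqref{e.holder} proves \eqref{e.intro}. That is, there is a constant $K$ such that, for all $A>0$ and all admissible $n$,
\begin{equation}\label{e.key}
\|u(t,x)\|_p\ge c_0\,(1+A+\dots+A^n)\,\exp\big(-KA^2n^{\kappa+1}/z\big).
\end{equation}

\smallskip\noindent\textbf{Step 3: Choice of $n$ and $A$.}
Put
\[
N=\Big(\frac z{2e^2K}\Big)^{1/\kappa}=\Big(\frac{p-1}{2e^2K}\Big)^{1/\kappa}\,t^{1+(1-\gamma)/\kappa}.
\]
Suppose first that $n=\lfloor N\rfloor$ is admissible, and take $A=e$. Then $KA^2n^{\kappa+1}/z\le n/2$, so \eqref{e.key} gives
\[
\|u(t,x)\|_p\ge c_0\,e^{n/2}\ge c_0\,e^{N/4}.
\]
Here $N\ge1$. Thus $z$ is bounded away from $0$ and $N\simeq\Psi(z)$, as required.

Suppose now that $\lfloor N\rfloor$ is not admissible. We claim that there is an integer $T$, independent of $t$ and $p$, such that $T$ is admissible and $N\le T$. If (G2) holds at all scales, then $N<1$ and $T=1$ works. Otherwise $N<t+1$, and it suffices to bound $t$.
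\begin{itemize}
\item If $\gamma<1$ and $p\ge2$, then $ct^{1+(1-\gamma)/\kappa}\le N<t+1$, so $t\le C$.
\item If $\gamma=1$ and $p\ge p_0:=2+2^{\kappa+1}e^2K$, then $2t\le N<t+1$, so $t<1$.
\end{itemize}
This proves the claim. In particular $z\le Z:=2e^2KT^\kappa$, and so $z\simeq\Psi(z)$. Take $n=T$ and $A=\eta z$, where $\eta=\min\{1/Z,\,1/(4KT^{\kappa+1})\}$. Then $A\le1$, so $1+A\ge e^{A/2}$. Also $KA^2n^{\kappa+1}/z\le A/4$. Now \eqref{e.key} gives $\|u(t,x)\|_p\ge c_0e^{\eta z/4}$, which finishes the proof.
\end{proof}

\section{Some examples}\label{s.6}

\subsection{Heat, wave and fractional diffusion equations}
The next criterion shows that $p_0=2$ for the equations studied in \cite{HW}, also when the noise is white in time. The cone in its proof appears in \cite[Section 7]{HW}.

\begin{prop}\label{p.cone}
Let $\mu$ be a measure on $\RR^d$ that is invariant under orthogonal maps, with $0<\mu(B_1(0))<\infty$. Suppose that
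\[
G_t(y,E)\ge t^\sfa\,\mu\big(t^{-1/\sfb}(E-y)\big)
\]
for all $t>0$, $y\in\RR^d$ and Borel sets $E$. Then the inequality in \textup{(G2)} holds at all scales.
\end{prop}

\begin{proof}
Let $\rho=|x-y|\le\ep$ and $t^{1/\sfb}\le\ep$. Consider the vectors $v$ with $|v|\le t^{1/\sfb}$ that make an angle at most $\pi/3$ with $x-y$ (with any fixed direction if $y=x$). They satisfy
\[
|y+v-x|^2\le\rho^2+|v|^2-\rho|v|\le\max(\rho,|v|)^2\le\ep^2 .
\]
So $G_t(y,B_\ep(x))\ge\sigma_d\,\mu(B_1(0))\,t^\sfa$, where $\sigma_d>0$ is the fraction of the unit sphere inside such a cone.
\end{proof}

The kernels recalled in \cite[Section 7]{HW} fit this criterion as follows.
\begin{enumerate}[label=(\roman*)]
\item For the heat equation, $(\sfa,\sfb)=(0,2)$ and $\mu=G_1(0,\cdot)$.
\item For the space-inhomogeneous $\alpha$-heat equation, the density of the kernel is at least $c\min(t^{-d/\alpha},\,t|x-y|^{-d-\alpha})$. Take $(\sfa,\sfb)=(0,\alpha)$ and $\mu(dv)=c\min(1,|v|^{-d-\alpha})\,dv$.
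\item For the wave equation with $d\le3$, $(\sfa,\sfb)=(1,1)$ and $\mu=G_1(0,\cdot)$.
\item For $\sL=\partial_t^\beta+\frac12(-\Delta)^{\alpha/2}$ with $\beta<2$, whenever (G1) holds, $(\sfa,\sfb)=(\beta-1,\alpha/\beta)$ and $\mu=G_1(0,\cdot)$. This measure has mass $1/\Gamma(\beta)$. Its density is given by a Fox $H$-function and is real analytic in $|v|>0$ \cite[Chapter 1]{KS}. Hence $\mu(B_1(0))>0$.
\end{enumerate}

\subsection{An equation with bounded second moment}\label{s.counter}
We finally justify Remark~\ref{r.range}(c). The mechanism, transience of the underlying L\'evy process, is that of \cite{FK}. Take $d=1$, space-time white noise, initial value $1$, and
\[
\sL=\partial_t-\tfrac12\partial_x^2+m(-\partial_x^2)^{1/4},\qquad m>0 .
\]
Then $I_0\equiv1$, and $G_t(y,\cdot)$ is the law of $y+t^{1/2}X+(mt)^2S$. Here $X$ is standard normal and $S$ is independent of $X$, with $\EE e^{i\xi S}=e^{-|\xi|^{1/2}}$. For $t\le\ep^2\le1$ and $y\in B_\ep(x)$, symmetry gives
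\[
G_t(y,B_\ep(x))\ge\tfrac12\,\PP\big(|X|+m^2|S|\le1\big)>0 .
\]
So (G1) and (G2) hold with $(\sfa,\sfb)=(0,2)$. By Plancherel's identity $\|G_t(0,\cdot)\|_{L^2(\RR)}^2\le(4\pi t)^{-1/2}$, so (G3) holds with $\hbar=-\frac12=2\sfa-\lambda/\sfb$. All the hypotheses of Theorem~\ref{t.match} are thus satisfied. However, $\|J_n\|_2^2\le\theta^n$, where
\[
\theta=\int_0^\infty\|G_t(0,\cdot)\|_{L^2(\RR)}^2\,dt=\frac1{2\pi}\int_\RR\frac{d\xi}{\xi^2+2m|\xi|^{1/2}} .
\]
For large $m$ we have $\theta<1$, and then $\EE|u(t,x)|^2\le1/(1-\theta)$ for all $t$.

\end{document}
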